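\documentclass[aps,pra,amsmath,amssymb,onecolumn,notitlepage,nofootinbib]{revtex4-1}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Population inversion of Bose particles at arbitrary repulsion\\
through an almost-adiabatic cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A cycle in the strength of a sharp impurity, which contains a single quench,
was found numerically by Tanaka, Nakamura and Cheon to invert the population
of a condensate in a one-dimensional box when the interaction is weak. It is
proved here that the cycle works for every repulsive interaction, provided
that the impurity is close enough to a wall. Under the time-dependent
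Gross-Pitaevskii equation, each real stationary state is carried to the one
with an additional node. If $X$ is the distance to the wall, a cycle of
duration $2X^{-\alpha}$, with $0<\alpha<1/5$, has infidelity
$O(X^{1+\alpha})$. The inversion is also proved without the mean-field
approximation: for any particle number and any contact repulsion, the
many-body ground state is carried, with fidelity tending to one, to the Bethe
state in which every quantum number is raised by one.
\end{abstract}

\maketitle

\section{Introduction}

A closed path in the parameter space of an isolated quantum system need not
return a stationary state to itself. This exotic quantum holonomy is a way to
prepare pure excited states of a gas. In the Lieb-Liniger model~\cite{LL} it
is induced by a cycle of the interaction strength~\cite{YTC}, and cycles of
this kind have been realized with cold atoms~\cite{Kao,Zeng}. For a single
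particle in a box, it is induced by manipulating a thin
barrier~\cite{KMT,DJT}.

Whether a barrier can do the same for an interacting gas has been examined in
mean-field theory~\cite{TC,PC,TNC}. The closest work is that of Tanaka,
Nakamura and Cheon~\cite{TNC}. In their cycle $C(X)$, a $\delta$-impurity at
distance $X$ from a wall is slowly made very repulsive, is suddenly made very
attractive, and is slowly removed. Their numerical integration of the
Gross-Pitaevskii equation shows that the ground state goes to the first
excited state when the interaction $g$ is weak. Above a critical value of
$g$, a loop of stationary states destroys the inversion. They estimate this
value by a two-mode approximation at the quench point, and observe that it
grows as $X$ decreases. This suggests placing the impurity near the wall, but
does not decide whether a strongly interacting condensate survives the rest
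of the cycle.

We note that the available nonlinear adiabatic theorems do not decide it
either. They assume a weak nonlinearity or a small mass~\cite{Sparber,GG,FJ},
or concern ground states~\cite{BS}. After the quench, the condensate is an
excited state and passes through many resonances. A recent global
controllability theorem~\cite{Ners} uses five independently driven potentials
on a ring, and does not address a prescribed slow cycle.

In this paper, we prove that $C(X)$ with small $X$ produces the inversion for
every $g\ge0$, with a power-law bound on the error. We then prove the
inversion for the exact Schr\"odinger dynamics of $N$ bosons at any repulsive
coupling, including couplings for which the mean-field description fails.

We start from the known fact that a short-range potential next to a hard wall
imitates a Robin boundary condition~\cite{Seba,FCT}. Unlike an impurity in
the bulk, such a boundary preserves integrability~\cite{Sklyanin}. For the
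condensate, we exploit this by adapting the stability argument of Gallay and
Pelinovsky for periodic waves~\cite{GP}, which builds on Ref.~\cite{BDN}. For
the many-body system, we use Gaudin's wave functions~\cite{Gaudin}. Their
Bethe roots are usually obtained by convexity, which applies to repulsive
walls~\cite{YY,vDE}. We continue them through the attractive part of the
cycle by a different argument.

The paper is arranged as follows. Section~\ref{sec:free} defines the cycle,
and Sec.~\ref{sec:results} states the two results. The stationary states of
the condensate are constructed in Sec.~\ref{sec:stat}, and its time evolution
is controlled in Sec.~\ref{sec:dyn}. Section~\ref{sec:LL} treats the
many-body system, and Sec.~\ref{sec:summary} gives a summary.
Appendix~\ref{app} contains the linear stability analysis.

\section{Cycle for non-interacting particles}
\label{sec:free}

We set $\hbar=1$ and take the mass to be $1/2$. The box has length $L$. With
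the origin at the impurity, the box is $(-X,\ell)$, where $\ell=L-X$, and we
write $I=(0,\ell)$. The one-particle Hamiltonian is
$H=-\partial_x^2+v\delta(x)$, with Dirichlet conditions at the walls. We
parametrize $v$ by
\begin{equation}
  h=v+\frac1X=-\cot\theta .
\end{equation}

Fix $\kappa>1$, $\alpha>0$, and a smooth nondecreasing function $\sigma$ with
$\sigma(0)=0$ and $\sigma(1)=1$, all of whose derivatives vanish at $0$ and
$1$. Put
\begin{equation}
  T=X^{-\alpha},\qquad \epsilon=1/T .
\end{equation}
We run the cycle $C(X)$ of Ref.~\cite{TNC} as follows.
\begin{itemize}
\item[(i)] For $-T\le t\le0$, $v$ is raised from $0$ to $\kappa/X$ in any
  smooth and monotonic way. Here we take $\theta=-\arctan(1/h)$, so that
  $|\theta|\le X$.
\item[(ii)] At $t=0$, $v$ is flipped to $-\kappa/X$.
\item[(iii)] For $0\le t\le T$, $v$ is raised to $0$ according to
  \begin{equation}
    \theta(t)=\theta_{\rm i}+(\theta_{\rm f}-\theta_{\rm i})\,\sigma(t/T),
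    \qquad
    \theta_{\rm i}=\arctan\frac{X}{\kappa-1},\quad
    \theta_{\rm f}=\pi-\arctan X .
  \end{equation}
\end{itemize}
The impurity does not move, and its strength is always finite.

For a function $f$ on $I$ with $f(\ell)=0$, let $Uf$ be its extension by
$(1+x/X)f(0)$ to $(-X,0)$. The quadratic form $q$ of $H$ satisfies
\begin{equation}
  \label{eq:qU}
  q(Uf,w)=\int_I\bar f'w'\,dx+h\bar f(0)w(0)\equiv q_\theta(f,w)
\end{equation}
for all $w\in H^1_0(-X,\ell)$. The right side is the form of $-\partial_x^2$
on $I$ with the boundary conditions
\begin{equation}
  \label{eq:robin}
  f'(0)\sin\theta+f(0)\cos\theta=0,\qquad f(\ell)=0 .
\end{equation}
If $f$ obeys Eq.~\eqref{eq:robin}, then $HUf$ equals $-f''$ on $I$ and
vanishes on $(-X,0)$. We will often use the consequence
\begin{equation}
  \label{eq:small}
  f(0)=[f(0)\sin\theta-f'(0)\cos\theta]\sin\theta .
\end{equation}

The function $\sin k(\ell-x)$ obeys Eq.~\eqref{eq:robin} when
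$k\ell-\arg(\cos\theta+ik\sin\theta)=n\pi$. As $\theta$ runs from $0$ to
$\pi$, the boundary condition returns to the Dirichlet one, while $k\ell$
goes from $n\pi$ to $(n+1)\pi$. This is the holonomy of Ref.~\cite{KMT} for
an impurity near the wall.

\section{Cycle for an interacting Bose system}
\label{sec:results}

We write $a\lesssim b$, or $a=O(b)$, for a bound whose constant is
independent of $X$ and $t$ for small $X$. The constant may depend on $L$,
$\kappa$, $\alpha$, $\sigma$, the interaction and the initial state. The
$L^2$ norm is $\nrm{\cdot}$.

First, we consider the Gross-Pitaevskii equation
\begin{equation}
  \label{eq:GP}
  i\partial_t\psi=H\psi+g|\psi|^2\psi,\qquad\nrm{\psi}=1 .
\end{equation}
The form domain $H^1_0$ is independent of $t$ and is an algebra. Hence the
linear propagator~\cite{Kis} and the usual contraction argument give a unique
solution, continuous in $H^1_0$ and, for $t\ne0$, continuously differentiable
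in $H^{-1}$. It conserves the norm, and its energy obeys
$d\cE/dt=\dot v|\psi(0,t)|^2$, which makes it global. Let $\Psi_n$ be the
normalized real stationary state at $v=0$ with $n-1$ nodes, so that $\Psi_1$
is the ground state.

\medskip\noindent\textbf{Theorem 1.}
\emph{Let $g\ge0$, $n\ge1$ and $0<\alpha<1/5$. If $\psi(-T)=\Psi_n$, then for
all sufficiently small $X$,}
\begin{equation}
  \label{eq:thm1}
  1-|\ip{\Psi_{n+1}}{\psi(T)}|^2\lesssim X^{1+\alpha}.
\end{equation}

Second, we consider $N$ bosons in the same box, with the Hamiltonian
\begin{equation}
  \label{eq:HN}
  H_N=\sum_{j=1}^N\bigl[-\partial_{x_j}^2+v\delta(x_j)\bigr]
  +2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0 .
\end{equation}
At $v=0$, the normalized Bethe eigenstates $\Phi_{n_1,\dots,n_N}$ are labeled
by integers $1\le n_1\le\dots\le n_N$, which become the occupied one-particle
levels as $c\to0$~\cite{Gaudin,SS}. The ground state is $\Phi_{1,\dots,1}$,
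and it is nondegenerate.

\medskip\noindent\textbf{Theorem 2.}
\emph{Let $N\ge1$, $c>0$ and $0<\alpha<1/2$. Let $i\partial_t\psi=H_N\psi$,
where $\psi(-T)=\Phi_{n_1,\dots,n_N}$ is the ground state or any other Bethe
state whose energy is nondegenerate. Then}
\begin{equation}
  \lim_{X\to0}|\ip{\Phi_{n_1+1,\dots,n_N+1}}{\psi(T)}|=1 .
\end{equation}

Thus the ground state goes to $\Phi_{2,\dots,2}$, the state that Syrwid and
Sacha identified with a quantum dark soliton~\cite{SS}. For $c\to0$, all
particles in this state occupy the first excited level. For $c\to\infty$, it
corresponds to a Fermi sea whose lowest level is empty. In both theorems, the
shape of the schedule is independent of the interaction and of the initial
state.

There are two obstacles. One is the loop structure found in Ref.~\cite{TNC}.
The other is the bound level, of energy about $-h^2$, which rises from far
below during (iii). Two particles can scatter resonantly into this level and
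a highly excited one, and the number of such resonances along the cycle
diverges as $X\to0$. Each is a collision of Bogoliubov modes of opposite
energy, which generically causes an instability. We show that neither loops
nor instabilities occur under Eq.~\eqref{eq:robin}, and then control the
corrections due to $X>0$.

\section{Stationary states along the cycle}
\label{sec:stat}

We look for real solutions on $I$ of
\begin{equation}
  \label{eq:stat}
  -\phi''+g\phi^3=\mu\phi,\qquad\nrm{\phi}=1,\qquad
  \phi(\ell)=0,\qquad\phi'(\ell)<0 .
\end{equation}
We choose $\arg(-\phi'+i\phi)$ to be continuous and to vanish at $x=\ell$,
and require that it equal $n\pi+\theta$ at $x=0$. This implies
Eq.~\eqref{eq:robin}. We show that there is exactly one such solution for
each $\theta\in[0,\pi]$, and that it is smooth in $(\theta,g,\ell)$. It has
$n-1$ interior nodes at $\theta=0$ and $n$ at $\theta=\pi$.

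Since $\phi$ has a zero in $[0,\ell)$, it is a piece of a periodic
oscillation, with the first integral
\begin{equation}
  K=\phi'^2+\mu\phi^2-\tfrac g2\phi^4>0 .
\end{equation}
Its amplitude $\phi_{\rm m}$ satisfies $g\phi_{\rm m}^2<\mu$ and
$\mu=K/\phi_{\rm m}^2+g\phi_{\rm m}^2/2$. Hence $g\phi_{\rm m}^4<2K$ and
$\mu\ge\sqrt{2gK}$. The function $f=\sqrt{2K}-\sqrt g\,\phi^2$ is therefore
positive, and $f^2-2\phi'^2=2(\mu-\sqrt{2gK})\phi^2$ gives
\begin{equation}
  \label{eq:f}
  f\ge\sqrt2\,|\phi'| .
\end{equation}

We first exclude turning points and bifurcations. Let
\begin{equation}
  \cL_-=-\partial_x^2+g\phi^2-\mu,\qquad
  \cL_+=-\partial_x^2+3g\phi^2-\mu .
\end{equation}
Suppose that $z$ obeys Eq.~\eqref{eq:robin}, $\cL_+z=\lambda\phi$ and
$\ip{\phi}{z}=0$. Then $(z,z')=\tau(\phi,\phi')$ at $x=0$ for some $\tau$.
The functions
\begin{equation}
  \xi_1=\phi+(x-\ell)\phi',\qquad
  \xi_2=g\phi^3-2\mu\phi+g\phi'\int_x^\ell\phi^2
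\end{equation}
vanish at $\ell$, and differentiation gives $\cL_+\xi_1=2\mu\phi$ and
$\cL_+\xi_2=-4gK\phi$. Green's formula then yields
$\lambda\ip{\xi_j}{\phi}=\tau(\xi_j\phi'-\xi_j'\phi)(0)$. Put
\begin{equation}
  \rho=\phi(0)^2,\qquad y=\phi(0)\phi'(0),\qquad W=2y+2K\ell+g\rho .
\end{equation}
The integral of $(\phi\phi')'$ gives
$\frac{3g}2\int_I\phi^4=2\mu-K\ell-y$. With this, the two relations read
\begin{equation}
  \label{eq:2x2}
  (1+\ell\rho)\lambda+(2y+2K\ell-g\ell\rho^2)\tau=0,\qquad
  W\lambda+g(2K-g\rho^2-2\rho y)\tau=0 .
\end{equation}
Their determinant is $2gK(1+\ell\rho)^2-W^2$. It is negative, because
Eq.~\eqref{eq:f} implies
\begin{equation}
  W-\sqrt{2gK}\,(1+\ell\rho)=2y+f(0)\int_If
  \ge\sqrt2f(0)\Bigl(\int_I|\phi'|-|\phi(0)|\Bigr)>0 .
\end{equation}
The last inequality holds since $\phi(\ell)=0$ and $\phi$ is not monotonic.
Thus $\lambda=\tau=0$, and $z=0$. By the Fredholm alternative, the problem
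\begin{equation}
  \label{eq:bordered}
  \cL_+z=F+\lambda\phi,\qquad\ip{\phi}{z}\ \text{prescribed},
\end{equation}
with Eq.~\eqref{eq:robin}, has a unique solution $(z,\lambda)$ for every $F$.
The same holds for $\cL_-$, whose kernel is spanned by $\phi$. By the
implicit function theorem, the solutions of Eq.~\eqref{eq:stat} are locally
smooth graphs over $(\theta,g,\ell)$. The points $\theta=0,\pi$ are not
exceptional, since Eq.~\eqref{eq:robin} is smooth in $\theta$.

Next, the distance $p$ between successive zeros lies in
$[\ell/(n+1),\ell]$. Between them, $|\phi|$ is concave and is the ground
state of $-\partial_x^2+g\phi^2$. Hence $\phi_{\rm m}^2\le3/p$ and
$0<\mu\le\pi^2/p^2+3g/p$, and $K$ is bounded too. The solution set over a
compact box of parameters is thus compact, so that the number of solutions is
constant. At $g=0$ this number is one. This proves the claim, and the
solution extends smoothly to slightly negative $\theta$.

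Finally, we state the stability properties, which are derived in
Appendix~\ref{app}. Let $q_\pm$ be the forms of $\cL_\pm$ under
Eq.~\eqref{eq:robin}. There are real symmetric integral operators $S_1,S_2$
on $I$ with $S_j\phi=0$. Their kernels are Lipschitz continuous, vanish at
$x=\ell$, and are smooth in $\theta$. For real $u,w\in H^1(I)$ vanishing at
$\ell$, they satisfy
\begin{gather}
  \label{eq:S1}
  \ip{u}{(1+S_j)u}\gtrsim\nrm{u}^2,\\
  \label{eq:S2}
  \bigl|q_-(S_1u,w)-q_+(S_2w,u)-2g\ip{\phi^2u}{w}\bigr|
  \lesssim|\ip{\phi}{u}|\,\nrm{w}+|\ip{\phi}{w}|\,\nrm{u},\\
  \label{eq:S3}
  |q_-(S_1\delta,w)|+|q_+(S_2\delta,w)|\lesssim\phi(0)^2|w(0)|+\nrm{w},
\end{gather}
uniformly along the cycle. Here $S_j\delta$ is the kernel with its second
argument at $0$.

\section{Time evolution of the condensate}
\label{sec:dyn}

We prove Theorem 1. We construct an approximate solution, bound the error in
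$L^2$ by means of $S_j$, and use the energy to keep the nonlinear terms
small. Note that $X^{1/2}\le\epsilon$.

\subsection{Approximate solution}

During (iii), we use a superadiabatic expansion on $I$, as in
Ref.~\cite{Sparber}. With $s=t/T$, let
\begin{equation}
  \tilde A=\phi+\sum_{k=1}^m\epsilon^kA_k(s),\qquad
  \nu=\mu+\sum_{k=1}^m\epsilon^k\nu_k(s),
\end{equation}
where each $A_k$ obeys Eq.~\eqref{eq:robin} and $m\ge1/\alpha$ is fixed. We
require
\begin{equation}
  \label{eq:expand}
  i\epsilon\partial_s\tilde A-(-\partial_x^2+g|\tilde A|^2-\nu)\tilde A
  =O(\epsilon^{m+1}),\qquad\nrm{\tilde A}^2=1+O(\epsilon^{m+1}).
\end{equation}
Suppose that the sum up to order $k-1$ leaves the residual
$\epsilon^kF_k+O(\epsilon^{k+1})$ and has squared norm $1+O(\epsilon^k)$. The
imaginary part of the inner product of this sum with its residual is
$\epsilon/2$ times the $s$-derivative of the squared norm, and so is
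$O(\epsilon^{k+1})$. Hence $\ip{\phi}{\mathrm{Im}F_k}=0$, and we can solve
$\cL_-\mathrm{Im}A_k=\mathrm{Im}F_k$ with $\mathrm{Im}A_k\perp\phi$. By
Eq.~\eqref{eq:bordered}, we can also solve
$\cL_+\mathrm{Re}A_k=\mathrm{Re}F_k+\nu_k\phi$, choosing
$\ip{\phi}{\mathrm{Re}A_k}$ to restore the norm. This proves
Eq.~\eqref{eq:expand} by induction. The coefficients are smooth, with bounds
independent of $X$, and vanish to infinite order at $s=0,1$.

We extend $\tilde A$ to the whole box. On $(-X,0)$, $U\tilde A$ leaves the
residual $F=(i\partial_t-g|U\tilde A|^2+\nu)U\tilde A$. By
Eq.~\eqref{eq:small},
\begin{equation}
  |F|+|\partial_tF|\lesssim\omega\equiv|\sin\theta|+|\dot\theta|+|\ddot\theta| .
\end{equation}
Let $\Delta$ solve $-\Delta''=F$ there, with $\Delta(-X)=\Delta(0)=0$, and
continue it to $I$ as $\Delta'(0)x(\ell-x)/\ell$. Then $\Delta$ is in the
domain of $H$. The functions $\Delta$, $\Delta'$, $\partial_t\Delta$ and
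$\Delta''|_I$ are $O(X\omega)$. We set $A=U\tilde A+\Delta$ during (iii).
During (i), we simply set $A=U\phi$ and $\nu=\mu$.

Define
\begin{equation}
  R=i\partial_tA-(H+g|A|^2-\nu)A,\qquad
  b(t)=\nrm{R}+\bigl|\nrm{A}^2-1\bigr| .
\end{equation}
Then $b\lesssim|\dot\theta|+X^{3/2}$ during (i), and
$b\lesssim\epsilon^{m+1}+X\omega$ during (iii). Since $\theta$ is monotonic,
\begin{equation}
  \label{eq:intb}
  \int_{-T}^tb\,dt'\lesssim X+XT|\theta(t)| .
\end{equation}
Also $\nrm{A-U\phi}_\infty+|\nu-\mu|\lesssim\epsilon$. By the smoothness of
$\phi$ in $(\theta,\ell)$, the differences $A(-T)-\Psi_n$,
$A(0+)-A(0-)$ and $A(T)-\Psi_{n+1}$ are all $O(X)$ in the supremum norm, with
the sign convention $\Psi_n'(\ell)<0$.

\subsection{Growth of the error}

Write $\psi=e^{-i\gamma(t)}(A+r)$ and $r=u+iw$, where $\gamma$ is fixed by
$\ip{A}{A+r}>0$. We work on an interval, starting at $-T$, on which
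\begin{equation}
  \label{eq:boot}
  \nrm{r}_\infty\le\epsilon ,
\end{equation}
and show afterwards that it covers the cycle. We have
$\mathrm{Im}\ip{A}{r}=0$ and $2\,\mathrm{Re}\ip{A}{r}=1-\nrm{A}^2-\nrm{r}^2$.
Therefore
\begin{equation}
  \label{eq:orth}
  |\ip{U\phi}{w}|\lesssim\epsilon\nrm{r},\qquad
  |\ip{U\phi}{u}|\lesssim\epsilon\nrm{r}+b ,
\end{equation}
and the same bounds hold for the integrals over $I$ alone. Put
$\beta=\dot\gamma-\nu$. Differentiating $\mathrm{Im}\ip{A}{A+r}=0$, we obtain
\begin{equation}
  \beta\ip{A}{A+r}=\mathrm{Re}\bigl[
  g\ip{A}{(|A+r|^2-|A|^2)(A+r)}-\ip{R}{A+r}\bigr],
\end{equation}
so that $|\beta|\lesssim\nrm{r}+b$. Equation~\eqref{eq:GP} becomes
\begin{equation}
  \label{eq:uw}
  \partial_tu=[H+g(U\phi)^2-\mu]w+f_1,\qquad
  \partial_tw=-[H+3g(U\phi)^2-\mu]u+\beta U\phi+f_2,
\end{equation}
with $\nrm{f_j}\lesssim\epsilon\nrm{r}+b$.

The adjoint of $U$ takes $u$ to the measure $U^*u=u|_I+\hat u\,\delta$, where
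\begin{equation}
  \label{eq:hat}
  \hat u=\int_{-X}^0(1+x/X)u\,dx,\qquad
  |\hat u|\le\min\bigl(X^{1/2}\nrm{u},\,X\nrm{u}_\infty\bigr).
\end{equation}
We measure the error by
\begin{equation}
  Q=\nrm{r}^2+\ip{u}{US_1U^*u}+\ip{w}{US_2U^*w}.
\end{equation}
By Eqs.~\eqref{eq:S1} and \eqref{eq:hat}, $Q$ is comparable to $\nrm{r}^2$.
Since $US_jU^*$ maps $L^2$ into $H_0^1$, we may differentiate $Q$ along
Eq.~\eqref{eq:uw}. Using Eq.~\eqref{eq:qU}, we find
\begin{gather}
  \label{eq:dQ}
  \frac12\frac{dQ}{dt}=-2g\int_I\phi^2uw+q_-(S_1U^*u,w)-q_+(S_2U^*w,u)+O(e),\\
  e=(\epsilon+|\dot\theta|)\nrm{r}^2+b\nrm{r}+X\sin^2\theta\,\nrm{r}_\infty^2 .
\end{gather}
Apart from $f_j$ and $\partial_tS_j$, three contributions have been put into
$O(e)$. The integral of $(U\phi)^2uw$ over $(-X,0)$ is bounded by the last
term of $e$, since $\phi(0)=O(\sin\theta)$. The potential terms on $(-X,0)$
that contain $S_j$ are $O(X^{1/2}\nrm{r}^2)$. The coefficient of $\beta$ is
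$O(\epsilon\nrm{r})$, by Eq.~\eqref{eq:orth}, $S_2\phi=0$ and
$U^*U\phi=\phi+O(X)\delta$.

The terms displayed in Eq.~\eqref{eq:dQ} also add up to $O(e)$. For the parts
$u|_I$ and $w|_I$ of $U^*u$ and $U^*w$, this follows from Eqs.~\eqref{eq:S2}
and \eqref{eq:orth}. For the parts $\hat u\delta$ and $\hat w\delta$, it
follows from Eqs.~\eqref{eq:S3} and \eqref{eq:hat}.

The integral of $\epsilon+|\dot\theta|$ over the cycle is bounded. Both the
initial value of $r$ and its jump at the quench are $O(X)$. Gronwall's
inequality, with Eqs.~\eqref{eq:intb} and \eqref{eq:boot}, now gives
\begin{equation}
  \label{eq:L2}
  \nrm{r(t)}\lesssim X+\eta|\theta(t)|,\qquad\eta=(X/T)^{1/2},
\end{equation}
where we used $XT\le\eta$.

\subsection{Energy estimate}

It remains to justify Eq.~\eqref{eq:boot}. The energy is
\begin{equation}
  \cE=\tn{\psi}^2+h|\psi(0)|^2+\frac g2\int|\psi|^4,\qquad
  \tn{\psi}^2=\int_{-X}^0\Bigl|\psi'-\frac{\psi(0)}X\Bigr|^2+\int_I|\psi'|^2 ,
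\end{equation}
where $\psi(0)$ means the value at the impurity. We have $\tn{A}\lesssim1$,
$|A(0)|\lesssim|\sin\theta|$, and
\begin{equation}
  \label{eq:sob}
  |r(0)|^2\le2\nrm{r}\tn{r},\qquad
  \nrm{r}_\infty^2\lesssim\nrm{r}\tn{r}+X\tn{r}^2 .
\end{equation}
Since $d\cE=|\psi(0)|^2dh$ and $h$ increases, $\cE/h$ is nonincreasing while
$h>0$. During (i), $h$ grows by the factor $1+\kappa$, so $\cE\lesssim1$. The
quench does not increase $\cE$.

Consider (iii) for $\theta\le\pi-\eta$, and let
$\Lambda(t)=1+\sup_{0\le t'\le t}\tn{\psi(t')}$. Equations~\eqref{eq:L2} and
\eqref{eq:sob} give
$|\psi(0)|^2\lesssim\sin^2\theta+(X+\eta\theta)\Lambda$. We have
$dh=d\theta/\sin^2\theta$, $\theta_{\rm i}\gtrsim X$, and
\begin{equation}
  \int_{\theta_{\rm i}}^{\pi-\eta}\frac{X+\eta\theta}{\sin^2\theta}\,d\theta
  \lesssim1+\eta\log\frac1X\lesssim1 .
\end{equation}
Hence both $\cE$ and $-h|\psi(0)|^2$ are bounded above by a constant times
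$\Lambda$. It follows that $\Lambda^2\lesssim\Lambda$, and so $\Lambda$ and
$\cE$ are bounded.

For $\theta\ge\pi-\eta$, the monotonicity of $\cE/h$ gives
$\cE\lesssim\eta h\le\eta/X$. Thus $\tn{r}^2\lesssim\eta/X$ in all cases, and
Eq.~\eqref{eq:sob} yields
\begin{equation}
  \nrm{r}_\infty^2\lesssim\eta^{3/2}X^{-1/2}=(XT^5)^{1/4}\epsilon^2 .
\end{equation}
This is $o(\epsilon^2)$ for $\alpha<1/5$. Since $\nrm{r}_\infty$ is
continuous except for a jump $O(X)$ at the quench, Eq.~\eqref{eq:boot}
persists up to $t=T$. Equation~\eqref{eq:L2} then gives
$\nrm{e^{i\gamma}\psi(T)-\Psi_{n+1}}\lesssim\eta$. This proves
Eq.~\eqref{eq:thm1}, because $\eta^2=X^{1+\alpha}$.

\section{Cycle for the Lieb-Liniger gas}
\label{sec:LL}

We prove Theorem 2. We follow a Bethe state on $I^N$ under the condition
\eqref{eq:robin} in each variable, and then build from it an approximate
solution for $X>0$.

\subsection{Parametric evolution of the Bethe roots}

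Use the coordinates $y_j=\ell-x_j$ in the sector
$0\le y_1\le\dots\le y_N\le\ell$. For distinct positive $k_a$, Gaudin's
function~\cite{Gaudin} is
\begin{equation}
  \Phi=\prod_{i<j}\bigl[(c+\partial_{y_j})^2-\partial_{y_i}^2\bigr]
  \det(\sin k_ay_b)_{a,b=1}^N .
\end{equation}
It is real and nonzero, and satisfies $-\nabla^2\Phi=E\Phi$ with
$E=\sum_ak_a^2$. For every $k$, it vanishes at $y_1=0$ and obeys the contact
conditions $(\partial_{y_{j+1}}-\partial_{y_j})\Phi=c\Phi$ at $y_{j+1}=y_j$.
Expanding the determinant in its last variable, we find
\begin{gather}
  \label{eq:defect}
  (\cos\theta-\sin\theta\,\partial_{y_N})\Phi\big|_{y_N=\ell}
  =\sum_aM_a\sin F_a,\\
  F_a=k_a\ell-\arg(\cos\theta+ik_a\sin\theta)
  +\sum_{b\ne a}\Bigl[\arctan\frac{k_a-k_b}c+\arctan\frac{k_a+k_b}c\Bigr],
\end{gather}
where $M_a$ is smooth in $k,\theta,y_1,\dots,y_{N-1}$. Hence $\Phi$ is an
eigenfunction if
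\begin{equation}
  \label{eq:bethe}
  F_a(k,\theta)=\pi(n_a+a-1),\qquad a=1,\dots,N .
\end{equation}
At $\theta=0$ these are Gaudin's equations. They have a unique real solution,
which obeys $0<k_1<\dots<k_N$~\cite{Gaudin,SS}. Since
$F_a(k,\pi)=F_a(k,0)-\pi$, a continuation to $\theta=\pi$ raises every $n_a$
by one. We show that it exists.

The matrix $\mathsf G=(\partial F_a/\partial k_b)$ is symmetric, and its
off-diagonal entries are negative for positive roots. At $\theta=0$ it is
positive definite, with the quadratic form
\begin{equation}
  \ell\sum_az_a^2+\sum_{a<b}\sum_\pm\frac{c\,(z_a\pm z_b)^2}{c^2+(k_a\pm k_b)^2}.
\end{equation}
As long as $\mathsf G$ is positive definite, the roots are analytic in
$\theta$, and $\mathsf G^{-1}$ has nonnegative entries. Since
$-\partial_\theta F_a=k_a/(\cos^2\theta+k_a^2\sin^2\theta)>0$, all roots
increase. By Eq.~\eqref{eq:bethe}, they obey $k_a\ell\le\pi(n_a+a)$ and can
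never coincide. The continuation can therefore stop only at a point where
$\mathsf G$ becomes singular.

At the first such point, $\mathsf G$ is positive semidefinite. By the sign of
its off-diagonal entries, it has a null vector $z\ne0$ with nonnegative
components. The derivative $\Phi_z=z\cdot\nabla_k\Phi$ obeys the contact and
Dirichlet conditions. By Eq.~\eqref{eq:defect} and $\mathsf Gz=0$, it also
obeys the Robin condition. Green's formula gives
\begin{equation}
  0=\ip{\Phi}{(-\nabla^2-E)\Phi_z}=2(k\cdot z)\nrm{\Phi}^2>0 ,
\end{equation}
which is a contradiction. Thus the branch is analytic on a neighborhood of
$[0,\pi]$, and is smooth in $\ell$. From now on, $\Phi$ is extended
symmetrically to $I^N$ and normalized, and we return to the coordinates
$x_j$.

We also need that $E(\theta)$ is a simple eigenvalue outside a discrete
subset of $(0,\pi)$. The Robin Hamiltonian $H_\theta$ on $I^N$ has compact
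resolvent, and its form depends on $h$ only through $h\cB$, where
\begin{equation}
  \cB(\psi)=\sum_j\int_{x_j=0}|\psi|^2 .
\end{equation}
By analytic perturbation theory (Ref.~\cite{KatoBook}, Chap.~VII), the
multiplicity of $E(\theta)$ is constant outside a discrete set. There, every
normalized eigenvector satisfies
$\cB=dE/dh=\sin^2\theta\,dE/d\theta$. As $\theta\downarrow0$, both $\cB$ and
$h\cB$ tend to zero, so these vectors are bounded in $H^1$. If two of them
were orthonormal, a subsequence would converge, weakly in $H^1$ and strongly
in $L^2$, to two orthonormal Dirichlet eigenfunctions of energy $E(0)$. For
$\ell=L$ this is excluded by the assumption of Theorem 2. On any compact set
of the remaining values of $\theta$, the eigenvalue stays simple for $\ell$
near $L$.

\subsection{Impurity at a finite distance}

Let $\Omega=\prod_j\min(1,1+x_j/X)$ and
$D_j\psi=\Omega\,\partial_{x_j}(\psi/\Omega)$. Integration by parts shows
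that the form of $H_N$ is
\begin{equation}
  \label{eq:qN}
  q_N(\psi)=\sum_j\nrm{D_j\psi}^2+2c\sum_{i<j}\int_{x_i=x_j}|\psi|^2
  +h\cB(\psi).
\end{equation}
Put $\lambda=4N/\sin^2\theta$ and
$\nrm{\psi}_+^2=q_N(\psi)+\lambda\nrm{\psi}^2$, and let $\nrm{\cdot}_-$ be
the dual norm. From $\int_{x_j=0}|\psi|^2\le2\nrm{\psi}\nrm{D_j\psi}$ we get
$|h|\cB\le\frac12\sum_j\nrm{D_j\psi}^2+\frac\lambda2\nrm{\psi}^2$. Hence
$\nrm{\psi}_+^2$ controls the first two terms of Eq.~\eqref{eq:qN}, and
\begin{equation}
  \label{eq:plus}
  \nrm{\psi}\lesssim|\sin\theta|\,\nrm{\psi}_+,\qquad
  \cB(\psi)\lesssim|\sin\theta|\,\nrm{\psi}_+^2 .
\end{equation}

We extend $\Phi$ as $A_0=\Omega\,\Phi(x_1^+,\dots,x_N^+)$, where
$x^+=\max(x,0)$, and consider the functional $R_0=(H_N-E)A_0$. In its
expression through Eq.~\eqref{eq:qN}, the contributions from $I^N$ cancel.
What remains are integrals over the layer $\min_jx_j<0$ and over its
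intersections with the planes $x_i=x_j$ and $x_j=0$. Each of these sets has
measure $O(X)$.

In the layer, $A_0$ and $D_jA_0$ are $O(\sin\theta)$, by
Eq.~\eqref{eq:small} and its tangential derivatives. On the plane $x_j=0$,
the coefficient is $hA_0$, and at least two arguments of $\Phi$ vanish. In
the sector $x_1\le x_2\le\cdots$, the Robin and contact conditions give
\begin{equation}
  \partial_{x_1}\Phi=h\Phi,\qquad
  \partial_{x_1}\partial_{x_2}\Phi=h(h+c)\Phi\qquad\text{at }x_1=x_2=0 .
\end{equation}
The left sides are bounded, so $hA_0$ is $O(\sin\theta)$ there too. All these
coefficients have bounded $\theta$-derivatives. The Cauchy-Schwarz inequality
gives
\begin{equation}
  \nrm{R_0}_-\lesssim X^{1/2}|\sin\theta|,\qquad
  \nrm{\partial_\theta R_0}_-\lesssim X^{1/2}.
\end{equation}

Let $Y=(H_N+\lambda)^{-1}R_0$ and $A=A_0-Y$. Then $(H_N-E)A=(\lambda+E)Y$,
and $\nrm{Y}\lesssim X^{1/2}\sin^2\theta$ by Eq.~\eqref{eq:plus}. The same
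equation bounds the form $\partial_\theta(q_N+\lambda)$ by a constant times
$\nrm{\cdot}_+^2/|\sin\theta|$, so that
$\nrm{\partial_\theta Y}_+\lesssim X^{1/2}$. With $\Phi$ extended by zero, we
conclude that
\begin{equation}
  \label{eq:quasi}
  \nrm{(H_N-E)A}+\nrm{A-\Phi}+\nrm{\partial_\theta A-\partial_\theta\Phi}
  \lesssim X^{1/2}
\end{equation}
along the whole cycle.

\subsection{Passage through the level crossings}

We cut out the crossings, as is usual in the linear adiabatic
theorem~\cite{Kato,Teufel}. Let $0\le\zeta(\theta)\le1$ be smooth, with
compact support in the part of $(0,\pi)$ where $E$ is simple for $\ell=L$. We
can make $\int_0^\pi(1-\zeta)d\theta$ as small as we wish. Since $\Phi$ is
real and normalized, $\partial_\theta\Phi\perp\Phi$. Hence there is a
$\chi\perp\Phi$ with $(H_\theta-E)\chi=\zeta\partial_\theta\Phi$. After
rescaling to a fixed cube, $\chi$ is smooth in $(\theta,\ell)$ with values in
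$H^1$.

Put
\begin{equation}
  B_0=\Omega\,\chi(|x_1|,\dots,|x_N|),\qquad
  R_1=(H_N-E)B_0-\zeta\partial_\theta\Phi,\qquad
  B=B_0-(H_N+\lambda)^{-1}R_1 .
\end{equation}
On the support of $\zeta$, $h$ and $\lambda$ are bounded. As before, $R_1$
consists of integrals over the layer. Thus $\nrm{R_1}_-$ is bounded by the
$L^2$ norms of $\chi$, its gradient and its traces over sets of measure
$O(X)$. These tend to zero uniformly, since $\chi$ ranges over a compact
subset of $H^1$. For fixed $\zeta$, we obtain
\begin{equation}
  \label{eq:B}
  (H_N-E)B=\zeta\partial_\theta\Phi+o(1),\qquad
  \nrm{B}+\nrm{\partial_\theta B}=O(1).
\end{equation}

Let $Z=A+i\dot\theta B$, and note that $B=0$ during (i) and near both ends of
(iii). Equations~\eqref{eq:quasi} and \eqref{eq:B} give, in $L^2$,
\begin{equation}
  i\partial_tZ-(H_N-E)Z=i\dot\theta(1-\zeta)\partial_\theta\Phi
  +o(1)|\dot\theta|+O(X^{1/2}+T^{-2}).
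\end{equation}
The jump of $Z$ at the quench is $O(X^{1/2})$. At $t=-T$ and $t=T$, $Z$
differs by $o(1)$ from $\Phi_{n_1,\dots,n_N}$ and
$\Phi_{n_1+1,\dots,n_N+1}$, up to signs. Since $TX^{1/2}\to0$, Duhamel's
formula yields
\begin{equation}
  \limsup_{X\to0}\,\min_\gamma
  \nrm{e^{i\gamma}\psi(T)-\Phi_{n_1+1,\dots,n_N+1}}
  \le\max_\theta\nrm{\partial_\theta\Phi}\int_0^\pi(1-\zeta)\,d\theta .
\end{equation}
The left side does not depend on $\zeta$, and so it vanishes. This proves
Theorem 2.

\section{Summary and outlook}
\label{sec:summary}

We have proved that the cycle $C(X)$ inverts the population for every
repulsive interaction, once the impurity is close enough to a wall. In the
Gross-Pitaevskii description, it adds one node to any real stationary state,
with an infidelity bounded by a power of $X$. In the exact many-body
description, it raises all Bethe quantum numbers of the ground state by one,
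while the interaction is kept fixed.

How small $X$ must be depends on $g$, or on $N$ and $c$. Our results are
therefore consistent with the breakdown that Ref.~\cite{TNC} finds when $g$
is increased at fixed $X$. We do not claim that the ranges of $\alpha$ are
optimal, and we make no statement on the limit $T\to\infty$ at fixed $X$,
where the impurity breaks integrability. A rate of convergence in Theorem 2,
its dependence on $N$, and the effect of a finite width of the impurity
remain to be determined.

\appendix
\section{Linear stability analysis along the cycle}
\label{app}

We derive Eqs.~\eqref{eq:S1}--\eqref{eq:S3}. All functions here are real and
live on $I$. Let $P$ be the orthogonal projection onto $\phi^\perp$, and let
$GF$ be the solution $z\perp\phi$ of Eq.~\eqref{eq:bordered}, so that
$G\phi=0$. Define
\begin{equation}
  Jz(x)=\int_0^x\phi z,\qquad\Gamma=g(2\phi'J-\phi^2),\qquad
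  S_1=gPJ^*JP,\qquad S_2=P\Gamma G .
\end{equation}
The choice of $S_1$ comes from the sum of squares
$\nrm{\cL_-w}^2+g\nrm{\phi w'-\phi'w}^2$ used for periodic waves in
Ref.~\cite{GP}, which equals $\ip{\cL_-w}{(1+S_1)\cL_-w}$. The continuation
in $g$ below also follows the strategy of that work.

By variation of constants, $G$ has a Lipschitz kernel that is smooth in
$\theta$, also at $\theta=0,\pi$. The same is then true for $S_1$ and $S_2$.
Their kernels vanish at $x=\ell$, because $\phi(\ell)=0$ and $Jz(\ell)=0$ for
$z\perp\phi$. Clearly $S_j\phi=0$ and $S_1\ge0$.

The function $J^*Jz=\phi\int_x^\ell Jz$ obeys Eq.~\eqref{eq:robin}, since
$Jz(0)=0$. Applying $\cL_-$, we find
\begin{equation}
  \label{eq:LS}
  \cL_-S_1=(\Gamma+2g\phi^2)P .
\end{equation}
For $w\perp\phi$ and $z=Gw$, the function
$\cL_+z+\Gamma z=\cL_-(1+S_1)z$ is orthogonal to $\phi$. Projecting it with
$P$ gives
\begin{equation}
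  \label{eq:key}
  (1+S_2)w=\cL_+z+\Gamma z=\cL_-(1+S_1)z .
\end{equation}

First, we show that $S_2$ is symmetric. For $w_j\perp\phi$ and $z_j=Gw_j$,
Eq.~\eqref{eq:key} gives
\begin{equation}
  \ip{w_2}{(1+S_2)w_1}=\ip{\cL_+z_2}{\cL_+z_1}+\ip{\cL_+z_2}{\Gamma z_1}.
\end{equation}
Since $\cL_+\phi'=0$, we have $\phi'\cL_+z_2=-(\phi'z_2'-\phi''z_2)'$. We
integrate by parts, using that $Jz_1$ vanishes at both ends. The terms
$\pm2g\phi\phi'z_1z_2'$ cancel, and
\begin{equation}
  \ip{\cL_+z_2}{\Gamma z_1}
  =-g\int_I\phi^2\bigl[z_1'z_2'+(5g\phi^2-3\mu)z_1z_2\bigr]
  -g\phi(0)^2z_1(0)z_2'(0).
\end{equation}
The last term is symmetric by Eq.~\eqref{eq:robin}, and so $S_2$ is
symmetric.

Second, we show positivity. If $(1+S_2)w=0$, then $w\perp\phi$, and by
Eq.~\eqref{eq:key}, $(1+S_1)z$ is both parallel and orthogonal to $\phi$.
Since $S_1\ge0$, we get $z=0$ and $w=0$. Thus $-1$ is never an eigenvalue of
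the compact symmetric operator $S_2$. This operator is norm continuous in $g$
and vanishes at $g=0$. Hence $1+S_2$ is positive definite for every $g\ge0$.
Continuity in $(\theta,\ell)$ and compactness of their range give
Eq.~\eqref{eq:S1}.

Finally, let $m\in L^2(I)$, and let $f\in H^1(I)$ vanish at $\ell$. For
$\sin\theta\ne0$,
\begin{equation}
  \label{eq:forms}
  q_-(S_1m,f)=\ip{m}{P(\Gamma^*+2g\phi^2)f},\qquad
  q_+(S_2m,f)=\ip{m}{P\Gamma Pf+2g\ip{\phi}{f}S_2\phi^3}.
\end{equation}
The first identity is Eq.~\eqref{eq:LS}. For $f$ in the operator domain, the
second follows from the symmetry of $S_2$, $G\cL_+Pf=Pf$ and
$\cL_+\phi=2g\phi^3$. It extends to all $f$ by density. Taking $(m,f)=(u,w)$
in the first and $(w,u)$ in the second, and subtracting, we obtain
Eq.~\eqref{eq:S2}.

The functions paired with $m$ in Eq.~\eqref{eq:forms} are continuous, and
equal $\pm g\phi^2f+O(\nrm{f})$ in the supremum norm. Let $m\ge0$ have unit
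integral and concentrate at $x=0$. Then $S_jm\to S_j\delta$ weakly in $H^1$,
and Eq.~\eqref{eq:S3} follows.

In particular, the linearized flow $\partial_tu=\cL_-w$,
$\partial_tw=-P\cL_+u$ on $\phi^\perp$ conserves the positive form
$\ip{u}{(1+S_1)u}+\ip{w}{(1+S_2)w}$. All Bogoliubov frequencies of the Robin
problem are therefore real, for every $g\ge0$ and at every point of the
cycle.

\end{document}
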